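\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\begin{document}

\title{An Elementary Proof of the Shang--Kramer--Chen Outer Bounds for Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shang--Kramer--Chen outer bound for two-user Gaussian interference
channels is proved, for all of its weights and genie parameters, without
appeal to the Liu--Viswanath inequality or the entropy power inequality.
A noisy codeword is split into finitely many exchangeable pieces, and the
required extremal inequality follows because conditioning reduces entropy.
The proof takes no derivatives and solves no optimization problem. The
associated sum-rate capacity theorems are also proved.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main result of Shang, Kramer and Chen
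\cite[Theorem 1]{SKC08}, an outer bound from which their two-user capacity
results follow. Theorems 1--4 below are theirs and keep their numbers. Our
contribution is the proof of Lemma~\ref{lem:main}, which replaces the one deep
ingredient of the outer bound.

The two-user Gaussian interference channel IC$(a,b,P_1,P_2)$, used $n$ times,
is
\[
Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_1+X_2+Z_2 .
\]
The codewords $X_1,X_2\in\mathbb R^n$ are independent, and the power
$\frac1n\mathbb E\|X_i\|^2$ is at most $P_i$, where $P_i>0$. Each $Z_i$ is a
standard Gaussian vector, and the noises are independent of the codewords.
Achievable rates obey Fano's inequality $R_i-\epsilon\le\frac1nI(X_i;Y_i)$,
with $\epsilon\to0$ as $n\to\infty$. We take the codewords to have mean zero,
since centering preserves mutual information and does not increase power.

For $a,b\ge1$ the capacity region was found in \cite{HK,Sato81}. For weak
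interference, the bounds of Kramer \cite{Kramer} and of Etkin, Tse and Wang
\cite{ETW} were followed by three independent genie-aided bounds
\cite{SKC09,MK,AV}. The difficult step in each is to compare the entropies of
one codeword at two noise levels, with unequal weights. In
\cite{SKC08,SKC09,MK} this is done with the extremal inequality of Liu and
Viswanath \cite{LV} and an optimization over covariance matrices. Annapureddy
and Veeravalli \cite{AV} use the entropy power inequality (EPI) directly, as
Bergmans \cite{Bergmans} did for broadcast channels. That is the simplest
earlier route we know, and it leaves the work to the EPI. The short proofs of
the EPI and of its Gaussian special case integrate a differential inequality
over the noise level \cite{Stam,VG,GWSV,Rioul07}, construct transport maps
\cite{Rioul17}, or use stochastic calculus \cite{Lehec}. The doubling method of
Geng and Nair \cite{GN} is an alternative, but it first requires the existence
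of an optimal distribution.

Here the difficult step takes one orthogonal change of variables and the chain
rule. The other tools in the proof of the outer bound are those of the
single-user converse: Fano's inequality, data processing, and the Gaussian
maximum entropy bound. The closest precursor we know is a beam-splitter
argument for bosonic channels \cite{GGLMS,GHLM}, discussed in Remark 2.

Section II proves the outer bound and its two-user consequences. Section III
treats $m$ users. Section IV works through an example, and Section V
concludes.

\section{A Genie-aided Outer Bound}
\subsection{General outer bound}

Write $\gamma(x)=\frac12\log(1+x)$, $Q_1=aP_2$ and $Q_2=bP_1$. Given $\mu>0$,
$\rho_i\in[0,1]$ and $\sigma_i>0$, put
\begin{gather*}
w_1=\mu,\qquad w_2=\frac1\mu,\qquad
t_1=\frac{1-\rho_2^2}{b},\qquad t_2=\frac{1-\rho_1^2}{a},\\
V_i=1+P_i+Q_i-\frac{(P_i+\rho_i\sigma_i)^2}{P_i+\sigma_i^2}.
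\end{gather*}
Let $\Sigma$ consist of the positive pairs $(\sigma_1^2,\sigma_2^2)$ with
$\sigma_2^2\le t_2$ if $\mu\ge1$, and with $\sigma_1^2\le t_1$ if $\mu<1$. On
$\Sigma$ define
\begin{equation}\label{eq:Pstar}
P_i^*=\begin{cases}
P_i, & w_i\sigma_i^2\le t_i-(w_i-1)P_i,\\[2pt]
\dfrac{t_i-w_i\sigma_i^2}{w_i-1}, & t_i-(w_i-1)P_i<w_i\sigma_i^2\le t_i,\\[8pt]
0, & w_i\sigma_i^2>t_i.
\end{cases}
\end{equation}
This combines the four definitions in \cite{SKC08}. The user constrained by
$\Sigma$ has $w_i\le1$ and $\sigma_i^2\le t_i$, so only the first case occurs
and $P_i^*=P_i$. The other user has $w_i\ge1$, and substituting $w_i$ and $t_i$
gives the three-case formulas of \cite{SKC08}.

\begin{theorem}\label{thm:outer}
Let $0<a<1$ and $0<b<1$. Take any $\mu>0$, $\rho_1,\rho_2\in[0,1]$,
$(\sigma_1^2,\sigma_2^2)\in\Sigma$,
$\frac{1+bP_1}{b+bP_1}\le\eta_1\le\frac1b$ and
$a\le\eta_2\le\frac{a+aP_2}{1+aP_2}$. Every achievable rate pair of
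IC$(a,b,P_1,P_2)$ satisfies
\begin{align}
R_1+\mu R_2&\le
\gamma\Big(\frac{P_1^*}{\sigma_1^2}\Big)+\frac12\log\frac{V_1}{aP_2^*+1-\rho_1^2}
+\mu\gamma\Big(\frac{P_2^*}{\sigma_2^2}\Big)+\frac\mu2\log\frac{V_2}{bP_1^*+1-\rho_2^2},
\label{eq:B1}\\
R_1+\eta_1R_2&\le
\gamma\Big(\frac{b\eta_1-1}{b-b\eta_1}\Big)
-\eta_1\gamma\Big(\frac{b\eta_1-1}{1-\eta_1}\Big)+\eta_1\gamma(bP_1+P_2),
\label{eq:B2}\\
R_1+\eta_2R_2&\le
\gamma(P_1+aP_2)-\gamma\Big(\frac{a-\eta_2}{\eta_2-1}\Big)
+\eta_2\gamma\Big(\frac{a-\eta_2}{a\eta_2-a}\Big).
\label{eq:B3}
\end{align}
In particular, (\ref{eq:B1}) may be minimized over the $\rho_i$ and over
$\Sigma$.
\end{theorem}

Below, $Z$ denotes a standard Gaussian vector independent of whatever it is
added to, and $g(v)=\frac n2\log(2\pi ev)$. For a square-integrable random
vector $X\in\mathbb R^n$, $t>0$ and $p\ge0$, set
\[
J_X(t)=\frac1nI(X;X+\sqrt t\,Z),\qquad
\Delta_X(p,t)=J_X(t)-\gamma\Big(\frac pt\Big)=\frac{h(X+\sqrt t\,Z)-g(p+t)}{n}.
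\]
Thus $\Delta_X$ compares $X$ with a white Gaussian input of power $p$. The
function $J_X$ is nonnegative, and it is nonincreasing by data processing.
Together with the maximum entropy bound, this gives
\begin{equation}\label{eq:signs}
\Delta_X(P,t)\le0\le\Delta_X(0,t)\qquad\text{if $X$ has power at most $P$.}
\end{equation}
We write $J_i$ and $\Delta_i$ when $X=X_i$.

\begin{lemma}\label{lem:main}
For all $p\ge0$ and $0<s\le t$,
\begin{equation}\label{eq:main}
(p+s)\,\Delta_X(p,s)\le(p+t)\,\Delta_X(p,t).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Suppose first that $(p+s)/(p+t)=k/\ell$ with integers $1\le k\le\ell$, and put
$v=\ell(p+s)=k(p+t)$. Let $G_1,\dots,G_\ell$ be independent
$\mathcal N(0,vI)$ vectors, independent of $(X,Z)$, and let $\bar G_j$ be the
average of the first $j$ of them. Define
\[
U_i=X+\sqrt s\,Z+G_i-\bar G_\ell,\qquad i=1,\dots,\ell .
\]

Apply to $(U_1,\dots,U_j)$ a $j\times j$ orthogonal matrix with first row
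$(1,\dots,1)/\sqrt j$. The first output is
\[
\sqrt j\,\big(X+\sqrt s\,Z+\bar G_j-\bar G_\ell\big),
\]
in which the noise added to $X$ has variance $s+v/j-v/\ell=v/j-p\ge s$. Every
other row sums to zero, so it cancels the part common to all the $U_i$. The
other $j-1$ outputs are therefore orthonormal zero-sum combinations of
$G_1,\dots,G_j$. They are independent $\mathcal N(0,vI)$ vectors, uncorrelated
with $\bar G_j$ and $\bar G_\ell$, and hence independent of the first output.
Orthogonal maps preserve entropy, and $g(v/j)+\frac n2\log j=g(v)$, so
\begin{equation}\label{eq:joint}
h(U_1,\dots,U_j)=j\,g(v)+n\,\Delta_X(p,\,v/j-p).
\end{equation}
In particular, these entropies are finite.

The joint law of the $U_i$ is invariant under permutations. Since conditioning
reduces entropy,
\[
h(U_{j+1}\mid U_1,\dots,U_j)\le h(U_{j+1}\mid U_2,\dots,U_j)
=h(U_j\mid U_1,\dots,U_{j-1}).
\]
The terms of the chain rule are thus nonincreasing, and so are their running
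averages:
\begin{equation}\label{eq:han}
\frac1\ell\,h(U_1,\dots,U_\ell)\le\frac1k\,h(U_1,\dots,U_k).
\end{equation}
By (\ref{eq:joint}) this says $\Delta_X(p,s)/\ell\le\Delta_X(p,t)/k$.
Multiplying by $v$ gives (\ref{eq:main}).

If the ratio is irrational, apply the result to $t'\in(s,t)$ with
$(p+s)/(p+t')$ rational, use $h(X+\sqrt{t'}Z)\le h(X+\sqrt t\,Z)$, and let
$t'\uparrow t$.
\end{IEEEproof}

The next lemma is the genie step of \cite{SKC08}, with the conditional entropy
bounded in the standard way by a linear estimator.

\begin{lemma}\label{lem:genie}
Let $Y=X+T+Z$, where $X$ and $T$ are independent, have mean zero, and have
powers at most $P$ and $Q$. For $\sigma>0$ and $0\le\rho<1$,
\[
\frac1nI(X;Y)\le J_X(\sigma^2)-J_T(1-\rho^2)+\frac12\log\frac{V}{1-\rho^2},
\qquad V=1+P+Q-\frac{(P+\rho\sigma)^2}{P+\sigma^2}.
\]
\end{lemma}

\begin{IEEEproof}
Write $Z=\rho W+\sqrt{1-\rho^2}\,W'$ with independent standard Gaussian vectors
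$W,W'$, and reveal $S=X+\sigma W$ to the receiver. For any constant $\alpha$,
\begin{align*}
I(X;Y)&\le I(X;S)+h(Y\mid S)-h(Y\mid S,X)\\
&\le nJ_X(\sigma^2)+h(Y-\alpha S)-h\big(T+\sqrt{1-\rho^2}\,W'\big).
\end{align*}
The last entropy equals $nJ_T(1-\rho^2)+g(1-\rho^2)$. The power of $Y-\alpha S$
is at most
\begin{equation}\label{eq:V}
(1-\alpha)^2P+Q+(\rho-\alpha\sigma)^2+1-\rho^2 ,
\end{equation}
which equals $V$ for $\alpha=(P+\rho\sigma)/(P+\sigma^2)$. For this $\alpha$ we
have $h(Y-\alpha S)\le g(V)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:outer}]
By (\ref{eq:V}), $V_i\ge Q_i>0$. If some $\rho_i=1$, then the other user $j$
has $t_j=0$ and $P_j^*=0$, and the right side of (\ref{eq:B1}) is $+\infty$. So
let $\rho_1,\rho_2<1$. Apply Lemma~\ref{lem:genie} at receiver 1 with
$T=\sqrt a\,X_2$, for which $J_T(1-\rho_1^2)=J_2(t_2)$. With Fano's inequality
this gives
\[
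R_1-\epsilon\le\gamma\Big(\frac{P_1^*}{\sigma_1^2}\Big)
+\frac12\log\frac{V_1}{aP_2^*+1-\rho_1^2}
+\Delta_1(P_1^*,\sigma_1^2)-\Delta_2(P_2^*,t_2).
\]
Add $\mu$ times the corresponding bound for receiver 2. The result is the right
side of (\ref{eq:B1}) plus $E_1+\mu E_2$, where
\[
E_i=\Delta_i(P_i^*,\sigma_i^2)-w_i\,\Delta_i(P_i^*,t_i).
\]
It suffices to show $E_i\le0$, and we drop the index. If $\sigma^2>t$, the
definition of $\Sigma$ forces $w\ge1$. Then $P^*=0$ and
$E=J(\sigma^2)-wJ(t)\le0$. If $\sigma^2\le t$, Lemma~\ref{lem:main} gives
\[
E\le\Big(\frac{P^*+t}{P^*+\sigma^2}-w\Big)\,\Delta(P^*,t).
\]
In the first case of (\ref{eq:Pstar}), the bracket is nonnegative and
$\Delta(P,t)\le0$. In the second, the bracket is zero. In the third, the
bracket is negative and $\Delta(0,t)\ge0$. This proves (\ref{eq:B1}).

Next, $I(X_1;Y_1)\le I(X_1;Y_1\mid X_2)$ and $h(Y_2)\le g(1+bP_1+P_2)$ give
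\begin{equation}\label{eq:Z}
R_1-\epsilon\le J_1(1),\qquad R_2-\epsilon\le\gamma(bP_1+P_2)-J_1(1/b).
\end{equation}
Since $1<\eta_1\le1/b$, the number $p=\frac{b\eta_1-1}{b-b\eta_1}$ is
nonnegative, and it satisfies $p+1/b=\eta_1(p+1)$. Lemma~\ref{lem:main} with
$s=1$ and $t=1/b$ therefore reads
\[
J_1(1)-\eta_1J_1(1/b)\le\gamma(p)-\eta_1\gamma(bp).
\]
Together with (\ref{eq:Z}), this is (\ref{eq:B2}). For (\ref{eq:B3}), exchange
the users, use the weight $1/\eta_2$, and multiply the resulting bound by
$\eta_2$.
\end{IEEEproof}

Remark 1: The statement of Lemma~\ref{lem:main} is known. It is Lieb's form
\cite{Lieb} of the EPI for the sum of $X+\sqrt s\,Z$ and white Gaussian noise.
Choosing $p$ with $\Delta_X(p,s)=0$ gives $\Delta_X(p,t)\ge0$, which is the
form used by Bergmans \cite{Bergmans}. The proof above shows that this case of
the EPI is an instance of (\ref{eq:han}), which is Han's inequality \cite{Han}
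for exchangeable variables.

Remark 2: For $k=1$, (\ref{eq:han}) is subadditivity of entropy. Giovannetti
\emph{et al.} \cite{GGLMS,GHLM} applied subadditivity to a symmetric array of
beam splitters, and bounded the output entropy of bosonic channels with
transmissivity $1/\ell$. The classical analogue of their argument gives
(\ref{eq:B2}) for integer $\eta_1$. Keeping $k$ pieces together, as in
(\ref{eq:joint}), gives every weight. Also, the vectors $U_i/\ell$ are the
increments of a Brownian bridge from $0$ to $X+\sqrt s\,Z$. This is the process
that Lehec \cite{Lehec} analyzes by stochastic calculus.

\subsection{Sum-rate capacity for noisy interference}

The following result was found independently in \cite{SKC09,MK,AV}.

\begin{theorem}\label{thm:noisy}
If $\sqrt a\,(1+bP_1)+\sqrt b\,(1+aP_2)\le1$, then IC$(a,b,P_1,P_2)$ has
sum-rate capacity
\[
C=\gamma\Big(\frac{P_1}{1+aP_2}\Big)+\gamma\Big(\frac{P_2}{1+bP_1}\Big).
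\]
\end{theorem}

\begin{IEEEproof}
Gaussian codebooks with single-user decoding achieve $C$. For the converse,
note that if $\rho\sigma=1+Q$ in Lemma~\ref{lem:genie}, then
$(1+P/\sigma^2)V=(1+P+Q)\big(1-\frac{\rho^2}{1+Q}\big)$. Equivalently,
\begin{equation}\label{eq:smart}
\gamma\Big(\frac P{\sigma^2}\Big)+\frac12\log\frac V{1+Q-\rho^2}
=\gamma\Big(\frac P{1+Q}\Big).
\end{equation}
Let $a,b>0$, so that $a,b<1$ by the hypothesis. Choose
\begin{equation}\label{eq:choice}
\rho_1^2=\sqrt b\,(1+Q_1),\qquad\rho_2^2=\sqrt a\,(1+Q_2),\qquad
\sigma_i=\frac{1+Q_i}{\rho_i}.
\end{equation}
The hypothesis says that $\rho_1^2+\rho_2^2\le1$. Hence
$b\sigma_1^2=\rho_1^2\le1-\rho_2^2$ and $a\sigma_2^2=\rho_2^2\le1-\rho_1^2$.
For $\mu=1$ the pair $(\sigma_1^2,\sigma_2^2)$ thus lies in $\Sigma$, and
$P_i^*=P_i$. By (\ref{eq:smart}), the bound (\ref{eq:B1}) is $R_1+R_2\le C$.

For any $a\ge0$ and $0<b\le1$, Lemma~\ref{lem:main} and (\ref{eq:signs}) give
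$\Delta_1(P_1,1)\le\Delta_1(P_1,1/b)$. The bounds (\ref{eq:Z}) hold for these
channels too, so
\begin{equation}\label{eq:Zsum}
R_1+R_2\le\gamma(P_1)+\gamma\Big(\frac{P_2}{1+bP_1}\Big).
\end{equation}
This settles the case $a=0<b$. The case $b=0<a$ is symmetric, and $a=b=0$ is
the single-user converse.
\end{IEEEproof}

\subsection{Capacity region corner point}

\begin{theorem}\label{thm:mixed}
If $a>1$, $0<b<1$ and $(1-ab)P_1\le a-1$, then the sum-rate capacity of
IC$(a,b,P_1,P_2)$ is the right side of (\ref{eq:Zsum}). The same holds with
the users exchanged.
\end{theorem}

\begin{IEEEproof}
The converse is (\ref{eq:Zsum}). The hypothesis is equivalent to
$\frac{P_2}{1+bP_1}\le\frac{aP_2}{1+P_1}$. With Gaussian codebooks, both
receivers can therefore decode user 2 at any rate below
$\gamma\big(\frac{P_2}{1+bP_1}\big)$ while regarding $X_1$ as noise. Receiver 1
then subtracts $\sqrt a\,X_2$ and decodes user 1 at any rate below
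$\gamma(P_1)$.
\end{IEEEproof}

\section{Sum-rate Capacity for $m$ Users with Noisy Interference}

For completeness we prove the $m$-user extension, which is stated without proof
in \cite{SKC08}. Nothing in Section II depends on it. Receiver $i$ observes
$Y_i=X_i+T_i+Z_i$ with $T_i=\sum_{j\ne i}\sqrt{c_{ji}}\,X_j$. The $X_j$ are
independent and centered, with powers at most $P_j$. Thus $T_i$ has power at
most $Q_i=\sum_{j\ne i}c_{ji}P_j$.

\begin{theorem}\label{thm:m}
Suppose that $\rho_1,\dots,\rho_m\in(0,1)$ satisfy, for every $i$,
\begin{equation}\label{eq:mcond}
\sum_{j\ne i}\frac{c_{ji}(1+Q_j)^2}{\rho_j^2}\le1-\rho_i^2,\qquad
\sum_{j\ne i}\frac{c_{ij}}{1+Q_j-\rho_j^2}\le\frac1{P_i+(1+Q_i)^2/\rho_i^2}.
\end{equation}
Then the sum-rate capacity is $\sum_{i=1}^m\gamma\big(P_i/(1+Q_i)\big)$.
\end{theorem}

Several non-Gaussian vectors are now added, so we need the general form of
Lieb's inequality. The argument below is Rioul's \cite{Rioul07}, with concavity
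in place of his Taylor expansion.

\begin{lemma}\label{lem:lieb}
Let $S_1,\dots,S_r$ be independent, each the sum of a square-integrable vector
and independent white Gaussian noise of positive variance. If $\lambda_j\ge0$
and $\sum_j\lambda_j=1$, then
$h\big(\sum_j\sqrt{\lambda_j}\,S_j\big)\ge\sum_j\lambda_jh(S_j)$.
\end{lemma}

\begin{IEEEproof}
Let $W,W_1,\dots,W_r$ be independent standard Gaussian vectors. For any
square-integrable $A$ put $H_A(t)=h(A+\sqrt t\,Z)$. The increment
\[
H_A(t+\delta)-H_A(t)=I\big(W;A+\sqrt t\,Z+\sqrt\delta\,W\big)
\]
is nonnegative, and it is nonincreasing in $t$ by data processing. So $H_A$ is
monotone and midpoint concave on $(0,\infty)$. It is therefore concave and
locally absolutely continuous.

Write $S_j=A_j+\sqrt\tau\,W_j$ in law, with a common $\tau>0$, and let
$A=\sum_j\sqrt{\lambda_j}A_j$. The vectors
$B_j=A_j+\sqrt t\,W_j+\sqrt{\lambda_j\delta}\,W$ are independent given $W$.
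Hence $I(W;\sum_j\sqrt{\lambda_j}B_j)\le\sum_jI(W;B_j)$, that is,
\[
H_A(t+\delta)-H_A(t)\le\sum_j\big[H_{A_j}(t+\lambda_j\delta)-H_{A_j}(t)\big].
\]
Dividing by $\delta$ and letting $\delta\downarrow0$ shows that
$H_A-\sum_j\lambda_jH_{A_j}=n(J_A-\sum_j\lambda_jJ_{A_j})$ is nonincreasing. By
(\ref{eq:signs}) it tends to $0$ as $t\to\infty$. So it is nonnegative at
$t=\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:m}]
Single-user decoding achieves the stated sum rate. For the converse put
\[
\sigma_j=\frac{1+Q_j}{\rho_j},\qquad
d_j=\Delta_j(P_j,\sigma_j^2)\le0,\qquad
\lambda_{ji}=\frac{c_{ji}(P_j+\sigma_j^2)}{1+Q_i-\rho_i^2}\ \ (j\ne i),\qquad
\lambda_{ii}=0.
\]
The conditions (\ref{eq:mcond}) say exactly that every column sum and every row
sum of $(\lambda_{ji})$ is at most $1$. With independent standard Gaussian
vectors $W_j$, let $S_j=(X_j+\sigma_jW_j)/\sqrt{P_j+\sigma_j^2}$. Then
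$h(S_j)=g(1)+nd_j$, and in law
\[
\frac{T_i+\sqrt{1-\rho_i^2}\,Z}{\sqrt{1+Q_i-\rho_i^2}}
=\sum_j\sqrt{\lambda_{ji}}\,S_j+\Big(1-\sum_j\lambda_{ji}\Big)^{1/2}Z .
\]
Lemma~\ref{lem:lieb} gives
$\Delta_{T_i}(Q_i,1-\rho_i^2)\ge\sum_j\lambda_{ji}d_j$, an estimate that also
appears in \cite[Lemma 5]{AV}. By Lemma~\ref{lem:genie} and (\ref{eq:smart}),
\[
R_i-\epsilon\le\gamma\Big(\frac{P_i}{1+Q_i}\Big)+d_i-\sum_j\lambda_{ji}d_j .
\]
Summed over $i$, the last two terms give
$\sum_jd_j\big(1-\sum_i\lambda_{ji}\big)\le0$.
\end{IEEEproof}

\section{Numerical examples}

Take $a=0.04$, $b=0.09$, $P_1=10$ and $P_2=20$, as in \cite[Fig.~1]{SKC08}. For
$\eta_1=5/2$, the proof of (\ref{eq:B2}) uses $p=155/27$, $k=2$, $\ell=5$ and
$v=910/27$. The whole extremal step is then
\[
\tfrac15\,h(U_1,\dots,U_5)\le\tfrac12\,h(U_1,U_2),
\]
whatever the block length, and it yields $R_1+2.5R_2\le6.192$ bits. For the sum
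rate, (\ref{eq:choice}) gives $\rho_1^2=0.54$, $\rho_2^2=0.38$, $\sigma_1^2=6$
and $\sigma_2^2=9.5$. Since $0.54+0.38\le1$, Theorem~\ref{thm:noisy} applies
and $C\approx3.12$ bits.

\section{Conclusions}

The outer bound of \cite{SKC08} follows in full from the genie of that paper
and the chain rule for a finite exchangeable sequence. The same is true of its
two-user capacity corollaries. The bounds (\ref{eq:B2}) and (\ref{eq:B3}) are,
as \cite{SKC08} observes, those of Sato \cite{Sato78} and Kramer \cite{Kramer},
so these also receive an elementary proof. For more than two users we followed
an existing proof of the general EPI, and we claim no new method there.

\end{document}
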